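\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Horizontally totally geodesic hypersurfaces: a short proof]{A short proof of the characterization of horizontally totally geodesic hypersurfaces in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

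\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Pinamonti and Verzellesi: a $C^2$ hypersurface of the Heisenberg group $\hn$ is horizontally totally geodesic exactly when it is ruled, and for $n\geq 2$ the closed connected examples are the hyperplanes. The equivalence follows by integrating one explicit vector field, and the rigidity by moving a ruling along one horizontal line. The argument also shows that, for $n\geq 2$, every connected ruled hypersurface of class $C^1$ is an open subset of a hyperplane, whatever its characteristic set.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the characterization, due to Pinamonti and Verzellesi \cite{PV}, of the hypersurfaces of the Heisenberg group whose symmetric horizontal second fundamental form vanishes. We realize the Heisenberg group $\hn$ as $\rr^{2n+1}$, with points $p=(z,t)=(\bar x,\bar y,t)$ and product
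\begin{equation*}
(z,t)\cdot(z',t')=\big(z+z',\,t+t'+Q(z,z')\big),\qquad Q(z,z')=\sum_{j=1}^n\big(x_j'y_j-x_jy_j'\big).
\end{equation*}
The left-invariant vector fields
\begin{equation*}
X_j=\frac{\partial}{\partial x_j}+y_j\frac{\partial}{\partial t}\qquad\text{and}\qquad Y_j=\frac{\partial}{\partial y_j}-x_j\frac{\partial}{\partial t},\qquad j=1,\ldots,n,
\end{equation*}
span the \emph{horizontal distribution} $\hhh$. Throughout, hypersurfaces are non-empty, embedded and without boundary, and \emph{closed} means closed as a subset of $\hn$. The \emph{characteristic set} $S_0$ of a hypersurface $S$ consists of the points where $T_pS=\hhh_p$. At any other point, the \emph{horizontal tangent space} $\hhh T_pS=\hhh_p\cap T_pS$ has dimension $2n-1$.

In $\hh^1$, a surface with zero horizontal mean curvature is a union of horizontal segments away from $S_0$. This fact underlies the study of the \emph{Bernstein problem} in that group (cf. \cite{CHMY,RR,GR}). Two higher dimensional counterparts of this situation are compared in \cite{PV}. A hypersurface is \emph{horizontally totally geodesic} if the symmetric part $\tilde h$ of its horizontal second fundamental form is zero on $S\setminus S_0$. It is \emph{ruled} if, roughly speaking, a horizontal line tangent to it can leave it only through a characteristic point (cf. Definition \ref{def:ruled}). The classification of these hypersurfaces is the last step in the proof of the Bernstein-type theorem in $\hh^2$ of Giovannardi, Pinamonti and Verzellesi \cite{GPV}, which holds under suitable structural assumptions. Without such assumptions, Giovannardi and Verzellesi \cite{GV} have recently shown that the Bernstein property fails for every $n\geq 2$.

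We prove the classification, \cite[Theorem 1.1]{PV}, in the following form.

\begin{theorem}[Main Theorem]\label{thm:main}
For a hypersurface $S\subseteq\hn$ of class $C^2$, with $n\geq 1$, these two conditions are equivalent:
\begin{itemize}
\item[$(i)$] $S$ is horizontally totally geodesic;
\item[$(ii)$] $S$ is ruled.
\end{itemize}
When $n\geq 2$, they hold if and only if each connected component of $S$ is an open subset of a hyperplane. In particular, when $n\geq 2$, the closed connected hypersurfaces satisfying them are exactly the hyperplanes.
\end{theorem}

Connectedness is tacit in \cite{PV}. It is needed in the last sentence, as $\{t=0\}\cup\{t=1\}$ shows. The case used in \cite{GPV} is the following, where a hyperplane is \emph{vertical} if it is parallel to the $t$-axis.

\begin{corollary}\label{cor:vertical}
For $n\geq 2$, a closed, connected, horizontally totally geodesic hypersurface of class $C^2$ with no characteristic points is a vertical hyperplane.
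\end{corollary}

The proof has three steps. We describe them together with the corresponding parts of \cite{PV}, whose numbering we quote from the arXiv version. No result from the literature is needed beyond the inverse function theorem and the local existence of integral curves.

\subsection*{A uniform ruling property}
The horizontal lines tangent to $S$ at $p\in S\setminus S_0$ fill an affine subspace $L_p$ of dimension $2n-1$, which we call the \emph{ruling} at $p$. A ruled hypersurface contains a neighborhood of $p$ in $L_p$, as shown in \cite[Section 3]{PV}. We reprove this fact, observing that the size of the neighborhood is locally uniform in $p$ (cf. Proposition \ref{prop:uniform}). This allows us to argue locally from then on.

\subsection*{Local rigidity of ruled hypersurfaces}
The second step is the following result.

\begin{theorem}\label{thm:rigid}
For $n\geq 2$, every connected ruled hypersurface of class $C^1$ in $\hn$ is an open subset of a hyperplane.
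\end{theorem}

In \cite[Theorem 1.3]{PV} this is obtained when $S$ is closed and $S_0$ is countable, by a global analysis which treats vertical hyperplanes and graphs over $\{t=0\}$ separately. To apply it there, one must also show that characteristic points are isolated, following Cheng, Chiu, Hwang and Yang \cite[Proposition 4.1]{CCHY}. Neither the case distinction nor the study of $S_0$ is needed here. We let a point move along a horizontal line of $S$ through $q$. Its ruling always passes through $q$, and hence stays in the tangent hyperplane at $q$. An observation of this kind is already used in \cite[Section 4]{PV}. The new point is that, for a suitable line, the ruling \emph{rotates} inside that hyperplane, and so sweeps out an open piece of it (cf. Lemma \ref{lem:sweep}).

Sweeping out sets by horizontal lines is also the method of Cheeger and Kleiner \cite{CK} for classifying monotone subsets of $\hh^1$ (cf. \cite{NY} for $\hn$). A different route to rigidity, through Codazzi-type equations, is taken in \cite{CCHY} for the larger class of umbilic hypersurfaces with $S\setminus S_0$ smooth. For such $S$, connected and with $\tilde h\equiv 0$, \cite[Theorems 1.4 and 1.5]{CCHY} give a piece of a hyperplane when $S_0\neq\emptyset$ or when $S$ is everywhere tangent to $\partial/\partial t$.

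\subsection*{From the second fundamental form to horizontal lines}
The last step is \cite[Theorem 1.4]{PV}.

\begin{theorem}\label{thm:equiv}
For $n\geq 1$, a hypersurface of class $C^2$ in $\hn$ is horizontally totally geodesic exactly when it is ruled.
\end{theorem}

The proof in \cite{PV} writes $S$ as an intrinsic graph and solves an overdetermined second order system for its geodesics. We replace this by a first order equation. We project a left-invariant horizontal vector field onto $\hhh TS$, and the one-line identity \eqref{eq:key} shows that the discarded normal component is constant along the flow of the projection. For $n=1$ this amounts to the familiar integration of the characteristic direction (cf. \cite{CHMY,RR}).

\subsection*{Plan of the paper}
Section \ref{sec:prel} fixes the notation. Section \ref{sec:ruled} contains the uniform ruling property, and Section \ref{sec:rigid} the proof of Theorem \ref{thm:rigid}. Theorem \ref{thm:equiv}, Theorem \ref{thm:main} and Corollary \ref{cor:vertical} are proved in Section \ref{sec:lines}.

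\section{Preliminaries}\label{sec:prel}

\subsection{Horizontal lines in $\hn$}
Let $\langle\cdot,\cdot\rangle$ be the Euclidean product of $\rr^{2n}$ and let $J(\bar x,\bar y)=(-\bar y,\bar x)$. Then $J$ is a skew-symmetric isometry, and $Q(v,w)=\langle v,Jw\rangle$. To $v\in\rr^{2n}$ we associate the left-invariant vector field
\begin{equation*}
Z_v=\sum_{j=1}^n\big(v_jX_j+v_{n+j}Y_j\big),\qquad\text{that is}\qquad Z_v|_{(z,t)}=(v,Q(z,v)),
\end{equation*}
and we write $p\cdot v$ for $p\cdot(v,0)$. The integral curve of $Z_v$ through $p$ is the \emph{horizontal line}
\begin{equation}\label{eq:line}
s\longmapsto p\cdot sv=p+sZ_v|_p.
\end{equation}
The horizontal lines through $p=(z_p,t_p)$ fill the hyperplane
\begin{equation}\label{eq:Hp}
H_p=p+\hhh_p=\{(z,t)\,:\,t=t_p+Q(z_p,z)\}.
\end{equation}
Left translations are affine maps of $\rr^{2n+1}$ which preserve each $Z_v$. Consequently they preserve hyperplanes, convex sets and all the notions introduced below.

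\subsection{Hypersurfaces in $\hn$}\label{sub:hyp}
Let $S$ be a hypersurface of class $C^k$, $k\geq 1$. Locally $S=\{f=0\}$, with $f\in C^k$ and $df\neq 0$. The set $S_0$ is where $\nabla_\hh f=(X_1f,\ldots,X_nf,Y_1f,\ldots,Y_nf)$ vanishes, so it is closed in $S$. On $S\setminus S_0$ the \emph{horizontal normal} $\nu=\nabla_\hh f/|\nabla_\hh f|$ is, locally, an $\rr^{2n}$-valued map of class $C^{k-1}$. Its sign will play no role. Since $Z_vf=\langle\nabla_\hh f,v\rangle$,
\begin{equation*}
\hhh T_pS=\{Z_v|_p\,:\,v\perp\nu(p)\}\qquad\text{for }p\in S\setminus S_0.
\end{equation*}
By \eqref{eq:line}, the \emph{ruling}
\begin{equation*}
L_p=\{p\cdot v\,:\,v\perp\nu(p)\}
\end{equation*}
is a $(2n-1)$-dimensional affine subspace of $H_p$. We will often use that, if $p\cdot sv\in S$ for all $s$ in a non-trivial interval, then $Z_v$ is tangent to $S$ at all these points.

Two standard facts on characteristic points will suffice. First, $S_0\neq S$. Otherwise $S$ would locally be a graph $t=u(z)$ with $\partial_{x_j}u=y_j$ and $\partial_{y_j}u=-x_j$, so that $u$ would be smooth with unequal mixed derivatives. Second, a point $p$ of a hyperplane $P$ is characteristic exactly when $P=H_p$. Since $Q$ is non-degenerate, \eqref{eq:Hp} shows that $P_0$ is empty if $P$ is vertical, and is a single point otherwise.

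\subsection{Horizontal second fundamental forms}
Let $S$ be of class $C^2$. Its \emph{horizontal second fundamental form} (cf. \cite{DGN,PV}) is $h(X,Y)=\langle\nabla_X\nu,Y\rangle$, for $X,Y\in\hhh T_pS$ and $p\in S\setminus S_0$. Here horizontal vectors are identified with their components in the frame $X_1,\ldots,Y_n$, and $\nabla$ is the pseudohermitian connection, for which this frame is parallel. In other words,
\begin{equation}\label{eq:h}
h_p(v,w)=\big\langle d\nu_p(Z_v|_p),w\big\rangle\qquad\text{for }v,w\perp\nu(p).
\end{equation}
The symmetric part of $h$ is denoted by $\tilde h$. Thus $S$ is horizontally totally geodesic if and only if $h_p(v,v)=0$ for all $p\in S\setminus S_0$ and all $v\perp\nu(p)$.

\section{Ruled hypersurfaces and their rulings}\label{sec:ruled}
The following definition is taken from \cite[Section 3]{PV}.

\begin{definition}[Ruling property]\label{def:ruled}
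A hypersurface $S$ of class $C^1$ is \emph{ruled} if the following holds for all $p\in S\setminus S_0$ and $v\perp\nu(p)$: whenever $s\geq 0$ is the largest number such that $\{p\cdot\tau v:0\leq\tau\leq s\}\subseteq S$, the endpoint $p\cdot sv$ belongs to $S_0$.
\end{definition}

Call an open convex set $B\subseteq\rr^{2n+1}$ \emph{admissible} if $S\cap B$ is closed in $B$ and $S_0\cap B=\emptyset$. Since $S$ is embedded and $S_0$ is closed in $S$, all small Euclidean balls centered at a point of $S\setminus S_0$ are admissible.

\begin{proposition}\label{prop:uniform}
For a hypersurface $S$ of class $C^1$, these conditions are equivalent:
\begin{itemize}
\item[$(a)$] $S$ is ruled;
\item[$(b)$] if $p\in S\setminus S_0$ and $v\perp\nu(p)$, then $p\cdot sv\in S$ for all $s$ close to $0$;
\item[$(c)$] if $B$ is admissible and $p\in S\cap B$, then $L_p\cap B\subseteq S$.
\end{itemize}
\end{proposition}

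\begin{proof}
If $(b)$ fails for some $p$ and $v$, then $s=0$ is the largest number in Definition \ref{def:ruled} for $v$ or for $-v$. As $p\notin S_0$, $(a)$ fails. Conversely, assume $(b)$ and let $s$ be as in Definition \ref{def:ruled}. The field $Z_v$ is tangent to $S$ at $p\cdot sv$. If this point were not characteristic, $(b)$ would prolong the segment. Hence $(a)$ holds.

Clearly $(c)$ implies $(b)$. Assume $(b)$, let $B$ and $p$ be as in $(c)$, and let $v\perp\nu(p)$. In the interval $I=\{s:p\cdot sv\in B\}$, consider the set of those $s$ for which $p\cdot sv$ belongs to $S$ and $Z_v$ is tangent to $S$ there. It contains $0$, and it is open by $(b)$. It is closed in $I$, because $S\cap B$ is closed in $B$ and $S$ is of class $C^1$. So it is all of $I$, which gives $(c)$.
\end{proof}

By $(b)$, a hypersurface is ruled if and only if its connected components are. Moreover, open subsets of hyperplanes are ruled, since a hyperplane contains its tangent lines.

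\section{Ruled hypersurfaces with arbitrary characteristic set}\label{sec:rigid}
In this section $S$ is a ruled hypersurface of class $C^1$. The following lemma is the core of the rigidity.

\begin{lemma}\label{lem:sweep}
Let $B$ be admissible and let $q\in S\cap B$. Let $v,w\perp\nu(q)$ satisfy $Q(v,w)\neq 0$ and $q\cdot w\in B$. Then $S$ coincides with the hyperplane $q+T_qS$ in a neighborhood of $q\cdot w$.
\end{lemma}

\begin{proof}
After a left translation, $q=0$. Set $P=T_0S$ and $q_s=(sv,0)$, and note that $(w,0)\in P$. By Proposition \ref{prop:uniform}, there is $\delta>0$ such that
\begin{equation*}
q_s\in S\cap B\qquad\text{and}\qquad L_{q_s}\cap B\subseteq S\qquad\text{for }|s|<\delta.
\end{equation*}
For these $s$ the field $Z_v$ is tangent to $S$ at $q_s$, so $0=q_s\cdot(-sv)\in L_{q_s}$. Thus $L_{q_s}$ is a linear subspace which lies in $S$ near $0$, and therefore $L_{q_s}\subseteq P$. It also lies in the hyperplane $H_{q_s}=\{t=sQ(v,z)\}$. The latter differs from $P$: for $s=0$ because $0\notin S_0$, and for $s\neq 0$ because it does not contain $(w,0)$. Since $\dim L_{q_s}=2n-1$, we get
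\begin{equation}\label{eq:pencil}
L_{q_s}=\{(z,t)\in P\,:\,t=sQ(v,z)\}\qquad\text{for }|s|<\delta.
\end{equation}
Now let $(z,t)\in P$ be close to $(w,0)$. Then $(z,t)\in B$, and $s=t/Q(v,z)$ is well defined and satisfies $|s|<\delta$. By \eqref{eq:pencil}, $(z,t)\in L_{q_s}\cap B\subseteq S$. So $S$ contains a neighborhood of $(w,0)$ in $P$. As $S$ and $P$ are embedded $C^1$ manifolds of the same dimension, they coincide near $(w,0)$ by the inverse function theorem.
\end{proof}

When $n\geq 2$, every non-characteristic point can play the role of $q\cdot w$.

\begin{proposition}\label{prop:flat}
If $n\geq 2$, then $S$ coincides with $p+T_pS$ in a neighborhood of each $p\in S\setminus S_0$.
\end{proposition}

\begin{proof}
Let $B$ be an admissible ball centered at $p$. Since $2n>2$, there is a unit vector $e$ orthogonal to $\nu(p)$ and to $J\nu(p)$. Equivalently, $e,Je\perp\nu(p)$. For small $\eps>0$, set $w=\eps e$ and $q=p\cdot(-w)$. The segment from $p$ to $q$ lies in $S\cap B$ by Proposition \ref{prop:uniform}, so $w\perp\nu(q)$. The vector $v=Je-\langle Je,\nu(q)\rangle\nu(q)$ is also orthogonal to $\nu(q)$, and
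\begin{equation*}
Q(v,w)=\eps\langle v,Je\rangle=\eps\big(1-\langle Je,\nu(q)\rangle^2\big).
\end{equation*}
This is non-zero for small $\eps$, by the continuity of $\nu$. By Lemma \ref{lem:sweep}, $S$ coincides near $p=q\cdot w$ with a hyperplane, which can only be $p+T_pS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We use the two facts at the end of Section \ref{sub:hyp}. Pick $p\in S\setminus S_0$ and let $P=p+T_pS$. The characteristic set $P_0$ of $P$ has at most one point and $\dim S\geq 2$, so $S\setminus P_0$ is connected. The set
\begin{equation*}
A=\{q\in S\setminus P_0\,:\,q+T_qS=P\}
\end{equation*}
contains $p$ and is closed in $S\setminus P_0$. A point of $A$ is non-characteristic for $P$, and hence for $S$. So $A$ is open by Proposition \ref{prop:flat}. Therefore $S\setminus P_0=A\subseteq P$, whence $S\subseteq P$. Having the same dimension as $P$, the hypersurface $S$ is open in $P$.
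\end{proof}

\section{Local existence of horizontal lines on hypersurfaces}\label{sec:lines}
It remains to relate the form $\tilde h$ to condition $(b)$ of Proposition \ref{prop:uniform}.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Fix $p\in S\setminus S_0$ and $v\perp\nu(p)$.

Suppose that $S$ is horizontally totally geodesic. On a neighborhood of $p$ in $S\setminus S_0$, define the $C^1$ maps
\begin{equation*}
g=\langle\nu,v\rangle\qquad\text{and}\qquad w=v-g\nu.
\end{equation*}
Since $w\perp\nu$, the $C^1$ vector field $W|_q=Z_{w(q)}|_q$ is tangent to $S$. Let $\gamma:(-\delta,\delta)\to S$ be its integral curve with $\gamma(0)=p$. Using $v=w+g\nu$, formula \eqref{eq:h} and $|\nu|\equiv 1$, we find
\begin{equation}\label{eq:key}
Wg=\langle d\nu(W),v\rangle=h(w,w)+g\,\langle d\nu(W),\nu\rangle=0.
\end{equation}
As $g(p)=0$, it follows that $g=0$ along $\gamma$, that is, $W=Z_v$ along $\gamma$. Hence $p\cdot sv=\gamma(s)\in S$ for $|s|<\delta$, and $S$ is ruled by Proposition \ref{prop:uniform}.

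For the converse we argue as in \cite{PV}. If $S$ is ruled, then $p\cdot sv\in S\setminus S_0$ for $s$ close to $0$, and so $\langle\nu(p\cdot sv),v\rangle=0$ for these $s$. Differentiating at $s=0$ gives $h_p(v,v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of $(i)$ and $(ii)$ is Theorem \ref{thm:equiv}. Let $n\geq 2$. If $S$ is ruled, so are its components, and each of them is open in a hyperplane by Theorem \ref{thm:rigid}. The converse was noted after Proposition \ref{prop:uniform}. Finally, a non-empty subset of a hyperplane which is both open and closed in it is the whole hyperplane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vertical}]
The hypersurface is a hyperplane by Theorem \ref{thm:main}. By Section \ref{sub:hyp}, a hyperplane without characteristic points is vertical.
\end{proof}

\end{document}
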